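# Strong gradings of Leavitt path algebras by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazrat proved that the Leavitt path algebra $L$ of a finite graph, over any unital ring, is strongly graded if and only if every vertex connects to a cycle. We prove the substantive direction in a few lines and without using paths. The set of vertices lying in $L_{-n}L_n$ is a fixed function of the corresponding set for $n+1$, so the pigeonhole principle reduces the case $n>0$ to the trivial case $n\le 0$. The same recursion gives the known criterion for infinite graphs. We also give a short proof of Hazrat's second main theorem, on polycephaly graphs.

## 1. Introduction

Throughout, $R$ is a ring with $1\ne0$, not necessarily commutative, and $L=L_R(E)$ is the Leavitt path algebra of a directed graph $E$, with its natural $\mathbb Z$-grading. It is *strongly graded* if $L_mL_n=L_{m+n}$ for all $m,n\in\mathbb Z$. Products of additive subgroups always mean additive spans.

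Hazrat's paper [H1] names two main theorems. The first is the following.

**Theorem A** ([H1, Theorem 3.15]). *Let $E$ be finite. Then $L_R(E)$ is strongly graded if and only if every vertex connects to a cycle.*

For the second, call a finite graph *polycephaly* if it has pairwise disjoint *heads* with these properties:

- each head is a cycle, or a rose (one vertex with $n\ge0$ loops);
- every edge starting in a head belongs to that head;
- every cycle lies in a head, and every vertex connects to a head.

Let $B$ be a graded ring and $P$ a finite set of paths. We write $M_P(B)$ for the ring of $P\times P$ matrices over $B$, graded by
$$\deg(b\,\mathbf e_{pq})=\deg b+|p|-|q|,$$
where the $\mathbf e_{pq}$ are the matrix units. In [H1] this ring is written $\mathbb M_{k}(B)(|p_1|,\dots,|p_k|)$, where $P=\{p_1,\dots,p_k\}$.

**Theorem B** ([H1, §4]). *Let $E$ be polycephaly and let $W$ consist of one vertex from each head. For $w\in W$, let $P_w$ be the set of paths that end at $w$ and use no edge with source in $W$. Then*
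$$L_R(E)\cong_{\rm gr}\bigoplus_{w\in W}M_{P_w}(B_w).$$
*Here $B_w=R[x^l,x^{-l}]$ if the head of $w$ is a cycle of length $l$. If the head is a rose with $n$ loops, then $B_w$ is the Leavitt algebra $L_R(1,n)$, with $L_R(1,0)=R$.*

### Previous proofs

The original proof of Theorem A uses escape paths, orbits of vertices and a case analysis on monomials. Later proofs use:

- corner skew Laurent polynomial rings and source elimination (Hazrat [H2]);
- epsilon-strong gradings (Nystedt and Öinert [NÖ]);
- Steinberg algebras, for commutative $R$ (Clark, Hazrat and Rigby [CHR], who found the criterion for arbitrary graphs);
- the graded Grothendieck group, for $R$ a field (Hazrat and Vaš [HV2]).

The simplest self-contained proof I know is that of Lundström and Öinert [LÖ], which covers all graphs and all $R$. It has four steps:

1. reduce to the degrees $\pm1$;
2. bound, by an inverse limit argument, the lengths of the paths from a source $v$ that have not yet reached a "turning node";
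3. expand $v=\sum\alpha\alpha^*$ repeatedly, until each $\alpha$ has a companion path $\beta$ with the same range and one more edge;
4. write $\alpha\alpha^*=(\alpha\beta^*)(\beta\alpha^*)$.

For a finite graph, step 2 can be replaced by an argument with cycles, but the expansion and the companion paths remain. Chirvasitu's theorem on Cuntz–Pimsner algebras [Chi] has a short proof of a related kind. There, companion paths come from the stabilisation of a chain of ideals, and $1$ is then expanded along long paths.

The proof of Theorem B in [H1] takes several pages. It defines one candidate ideal for each head, proves by a long case analysis that it is an ideal, identifies it with a matrix ring, and shows that the sum of these ideals is direct and equal to $L$. Cycles and roses are treated separately. The matrix units $pq^*$ come from Abrams, Aranda Pino and Siles Molina [AAS1, AAS2]. The later treatments [HV1, KÖ] concern graphs in which no cycle has an exit, so they exclude roses with two or more loops.

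### What is new

Theorems A and B are Hazrat's. The contribution of this paper is their proofs.

For Theorem A, **no decomposition of a vertex along paths is constructed and no companion paths are found**. None of the four steps above occurs. Instead we observe that the sets $X_n=E^0\cap L_{-n}L_n$ satisfy a backward recursion $X_n=\Phi(X_{n+1})$, with $\Phi$ independent of $n$. A repetition among the $X_n$ then gives the theorem. To my knowledge this argument is new.

The computation behind the recursion is a degree-shifted form of the familiar proof that the vertices in an ideal form a hereditary saturated set [AA]. The same shift appears in the defining relation of the talented monoid [HL].

In Section 4 the recursion yields the full theorem of [CHR, LÖ], so the simplification is not bought by restricting to finite graphs.

For Theorem B we keep the known matrix units, but define a single map into $L$ and check surjectivity only on generators. This removes the ideals and their case analysis, and treats cycles and roses together.

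No result from the literature is used in the proofs.

## 2. Conventions

Let $E=(E^0,E^1,r,s)$. A vertex is *regular* if it emits a finite, nonzero number of edges. Vertices count as paths of length $0$.

The ring $L$ is generated over $R$ by elements $v\in E^0$ and $e,e^*$ ($e\in E^1$), of degrees $0,1,-1$. They commute with $R$ and satisfy
$$vv'=\delta_{v,v'}v,\qquad s(e)e=e=e\,r(e),\qquad r(e)e^*=e^*=e^*s(e),$$
$$e^*f=\delta_{e,f}\,r(e),\qquad v=\sum_{s(e)=v}ee^*\quad(v\text{ regular}).$$
By these relations, $L_n$ is spanned over $R$ by the monomials $\beta\alpha^*$, where $\alpha,\beta$ are paths with $r(\alpha)=r(\beta)$ and $|\beta|-|\alpha|=n$. Also $\alpha^*\alpha=r(\alpha)$, and $\alpha^*\beta=0$ unless one of the two paths is an initial segment of the other.

For the "only if" directions and for Theorem B we need the standard fact
$$\lambda v\ne0\qquad(v\in E^0,\ 0\ne\lambda\in R).\tag{1}$$
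We recall the usual proof (compare [Che]). Let $\partial E$ consist of the infinite paths and the finite paths ending at a non-regular vertex. On the free left $R$-module with basis $\partial E$, let

- $v$ fix the paths starting at $v$;
- $e$ send $x$ to $ex$ when $s(x)=r(e)$;
- $e^*$ send $ex$ to $x$;

and let each generator kill all other basis elements. The relations hold, the last because a path in $\partial E$ with regular source has a unique first edge. So this is an $L$-module. Every vertex is the source of some $x\in\partial E$, which gives (1).

## 3. Proof of Theorem A

For $n\in\mathbb Z$ put
$$I_n=L_{-n}L_n,\qquad X_n=\{v\in E^0: v\in I_n\}.$$
Then $L$ is strongly graded if and only if $X_n=E^0$ for all $n$. Necessity is clear. Conversely, every $a\in L_{m+n}$ is a finite sum of elements $av$, and $av\in L_{m+n}L_{-n}L_n\subseteq L_mL_n$.

In a finite graph, every vertex connects to a cycle exactly when there is no sink.

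**Suppose $E$ has no sink.** Comparing degrees gives $e^*I_ne\subseteq I_{n+1}$ and $eI_{n+1}e^*\subseteq I_n$. Since $r(e)=e^*s(e)e$ and $v=\sum_{s(e)=v}e\,r(e)\,e^*$, it follows that
$$v\in X_n\iff r(e)\in X_{n+1}\text{ for every edge }e\text{ with }s(e)=v.\tag{2}$$
That is, $X_n=\Phi(X_{n+1})$, where $\Phi(X)=\{v: r(s^{-1}(v))\subseteq X\}$.

Since $X_0=E^0=\Phi(E^0)$, we get $X_n=E^0$ for all $n\le0$. Now let $n>0$. As $E^0$ has finitely many subsets, $X_{in}=X_{jn}$ for some $0\le i<j$. Applying $\Phi^{(j-1)n}$ to both sides gives
$$X_n=X_{(i-j+1)n}=E^0.$$

**Suppose $w$ is a sink.** Every monomial of degree $-1$ ends in some $e^*$, and $e^*w=0$. Hence $I_{-1}w=L_1L_{-1}w=0$. Since $ww=w\ne0$, we have $w\notin X_{-1}$. $\qquad\blacksquare$

## 4. The same recursion for arbitrary graphs

For $k\ge1$, say that $E$ satisfies $(Y_k)$ if every infinite path has an initial segment $\alpha$ such that $r(\alpha)$ is the range of a path of length $|\alpha|+k$.

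**Theorem A′** ([CHR] for (a)$\iff$(b) with $R$ commutative; [LÖ] in general). *For any graph $E$, the following are equivalent.*

*(a) $L_R(E)$ is strongly graded.*

*(b) Every vertex is regular, and $(Y_k)$ holds for all $k\ge1$.*

*(c) Every vertex is regular, and $(Y_1)$ holds.*

*Proof.* (c)$\Rightarrow$(a). The proofs of (2), and of $X_n=E^0$ for $n\le0$, used only that every vertex is regular.

Suppose $v_0\notin X_1$. By (2) there is an infinite path through vertices $v_0,v_1,\dots$ with $v_j\notin X_{j+1}$ for all $j$. By $(Y_1)$, some $v_j$ is the range of a path of length $j+1$. That path starts in $X_0$, so (2) gives $v_j\in X_{j+1}$, a contradiction.

Thus $X_1=E^0$. Since $I_1$ is an ideal of $L_0$, this means $I_1=L_0$. Finally, if $I_n=L_0$, then $I_{n+1}\supseteq L_{-1}I_nL_1=I_1=L_0$. So $X_n=E^0$ for all $n$.

(a)$\Rightarrow$(b). We follow the idea of [LÖ], using the module of Section 2. Let $x\in\partial E$ and $k\in\mathbb Z$. The vertex $s(x)\in L_{-k}L_k$ fixes $x$, so some monomial $\beta\alpha^*\in L_k$ does not kill $x$. Then $\alpha$ is an initial segment of $x$, $r(\beta)=r(\alpha)$ and $|\beta|=|\alpha|+k$.

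If $x$ is a non-regular vertex and $k=-1$, this is impossible, so every vertex is regular. If $x$ is infinite and $k\ge1$, it is $(Y_k)$.

(b)$\Rightarrow$(c) is trivial. $\qquad\blacksquare$

## 5. Proof of Theorem B

We use only that $E$ is finite and that $W\subseteq E^0$ has the following two properties, both immediate in the setting of Theorem B.

- **(W1)** $W$ contains every sink and meets every cycle.
- **(W2)** No path joins two distinct vertices of $W$.

Define $P_w$ as in Theorem B, and let $P=\bigcup_wP_w$. Note that $w\in P_w$. By (W1), no path in $P$ repeats a vertex, so $P$ is finite. Also by (W1), following edges from any vertex leads to $W$, so every vertex is the source of a path in $P$.

For $w\in W$ let
$$C_w=\{ep:\ e\in E^1,\ s(e)=w,\ p\in P,\ s(p)=r(e)\}.$$
By (W2), these are the paths that start at $w$ and stop at their first return to $w$. Let $B_w$ be the Leavitt path algebra over $R$ of the rose with loops $y_c$ ($c\in C_w$), graded by $\deg y_c=|c|=-\deg y_c^*$.

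If the head of $w$ is a rose with $n$ loops, then $C_w$ is its set of loops and $B_w=L_R(1,n)$. If the head is a cycle of length $l$, then $C_w$ consists of that cycle and $B_w=R[x^l,x^{-l}]$. So Theorem B is a special case of the following.

**Theorem B′.** *If $E$ is finite and $W$ satisfies (W1) and (W2), then $L_R(E)\cong_{\rm gr}\bigoplus_{w\in W}M_{P_w}(B_w)$.*

*Proof.* For $p,q\in P$ and $v\in E^0$ we have
$$p^*q=\delta_{p,q}\,r(p),\qquad v=\sum_{p\in P,\ s(p)=v}pp^*.\tag{3}$$
The first identity holds because no member of $P$ is a proper initial segment of another.

The second is trivial for $v\in W$. If $v\notin W$, then $v$ is regular, and the members of $P$ starting at $v$ are exactly the paths $ep$ with $s(e)=v$ and $p\in P$. So the identity follows from $v=\sum_{s(e)=v}e\,r(e)\,e^*$, by induction on the greatest length of a member of $P$ starting at $v$.

*The map.* By (3), $c^*d=\delta_{c,d}\,w$ for $c,d\in C_w$. If $C_w\ne\emptyset$, then (3) also gives
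$$\sum_{c\in C_w}cc^*=\sum_{s(e)=w}e\,r(e)\,e^*=w.$$
These are the defining relations of $B_w$. Hence $1\mapsto w$, $y_c\mapsto c$, $y_c^*\mapsto c^*$ defines an $R$-linear graded ring homomorphism $\iota_w:B_w\to wLw$. Define
$$\psi:\bigoplus_{w\in W}M_{P_w}(B_w)\to L,\qquad b\,\mathbf e_{pq}\mapsto p\,\iota_w(b)\,q^*\quad(p,q\in P_w).$$
This map is $R$-linear and preserves degrees. It is multiplicative by (3).

*Surjectivity.* The image contains $pq^*$, $cq^*$ and $qc^*$ for all $p,q\in P_w$ and $c\in C_w$. By (3) it contains every vertex. Again by (3), every edge $e$ satisfies
$$e=\sum(ep)p^*,\qquad e^*=\sum p(ep)^*,$$
where the sums are over $p\in P$ with $s(p)=r(e)$. If $p\in P_w$, then $ep\in P_w$ when $s(e)\notin W$, and $ep\in C_w$ when $s(e)\in W$, by (W2). So $e$ and $e^*$ lie in the image.

*Injectivity.* For $p,q\in P_w$ we have $p^*\psi(a)q=\iota_w(a_{pq})$, so it suffices to show that $\iota_w$ is injective. By (1) it is injective on $R$, which settles the case $C_w=\emptyset$. Otherwise we use the standard reduction behind the graded uniqueness theorem [T], which for a rose is short enough to give in full.

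The kernel of $\iota_w$ is a graded ideal. Write a homogeneous element $b$ of it as an $R$-combination of monomials $y_\sigma y_\tau^*$ of one degree, where $\sigma,\tau$ are words in the alphabet $C_w$. Choose $m$ so that each $\tau$ has at most $m$ letters.

For every word $\nu$ with $m$ letters, $by_\nu=\sum_\mu\lambda_\mu y_\mu$, where the $\mu$ are distinct words of the same degree and $\lambda_\mu\in R$. Letters have positive degree, so none of these words is a proper prefix of another. Therefore
$$\lambda_\mu=y_\mu^*\,b\,y_\nu\in R\cap\ker\iota_w=0.$$
Thus $by_\nu=0$ for every such $\nu$, and $b=\sum_\nu by_\nu y_\nu^*=0$. $\qquad\blacksquare$

## References

[AA] G. Abrams and G. Aranda Pino, *The Leavitt path algebra of a graph*, J. Algebra 293 (2005), 319–334.

[AAS1] G. Abrams, G. Aranda Pino and M. Siles Molina, *Finite-dimensional Leavitt path algebras*, J. Pure Appl. Algebra 209 (2007), 753–762.

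[AAS2] G. Abrams, G. Aranda Pino and M. Siles Molina, *Locally finite Leavitt path algebras*, Israel J. Math. 165 (2008), 329–348.

[Che] X.-W. Chen, *Irreducible representations of Leavitt path algebras*, Forum Math. 27 (2015), 549–574.

[Chi] A. Chirvasitu, *Gauge freeness for Cuntz–Pimsner algebras*, arXiv:1805.12318.

[CHR] L. O. Clark, R. Hazrat and S. W. Rigby, *Strongly graded groupoids and strongly graded Steinberg algebras*, J. Algebra 530 (2019), 34–68.

[H1] R. Hazrat, *The graded structure of Leavitt path algebras*, Israel J. Math. 195 (2013), 833–895; arXiv:1005.1900.

[H2] R. Hazrat, *A note on the isomorphism conjectures for Leavitt path algebras*, J. Algebra 375 (2013), 33–40.

[HL] R. Hazrat and H. Li, *The talented monoid of a Leavitt path algebra*, arXiv:1903.09406.

[HV1] R. Hazrat and L. Vaš, *K-theory classification of graded ultramatricial algebras with involution*, arXiv:1604.07797.

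[HV2] R. Hazrat and L. Vaš, *Crossed product Leavitt path algebras*, arXiv:2002.11230.

[KÖ] A. Koç and M. Özaydın, *Leavitt path algebras with coefficients in a commutative unital ring*, arXiv:2309.13152.

[LÖ] P. Lundström and J. Öinert, *Strongly graded Leavitt path algebras*, arXiv:2002.06965.

[NÖ] P. Nystedt and J. Öinert, *Group gradations on Leavitt path algebras*, J. Algebra Appl. 19 (2020), 2050165.

[T] M. Tomforde, *Uniqueness theorems and ideal structure for Leavitt path algebras*, J. Algebra 318 (2007), 270–299.
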